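\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\lo}{{\mathrm{lo}}}
\newcommand{\ini}{{\mathrm{in}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
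\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The semiclassical limit of the Pauli-Poisswell/Darwin equation beyond blow up: WKB states collapsing onto a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
WKB analysis links the self-consistent Pauli-Poisswell and Pauli-Darwin equations to pressureless Euler systems, but only until the Euler solution blows up. We continue the semiclassical limit through a class of singularities. We work in three dimensions with the full electric and magnetic coupling, and assume neither smallness nor symmetry.

Given a smooth piece of surface, a phase on it and a spinor profile, we construct a solution of the Euler-Poisswell/Darwin equation whose entire charge collapses onto the surface at one instant and then emerges from it. For WKB data close to those of such a solution, we prove that the quantum solution exists across the collapse and is again a WKB state afterwards. Its spinor amplitude and its phase converge strongly, and along each ray it acquires the Maslov factor $e^{-i\pi/2}$. The Schr\"odinger-Poisson equation is covered as well. The focusing considered here is simultaneous; generic folds and cusps are not treated.

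\medskip
\noindent\textbf{Key words:} Pauli equation; Euler-Darwin equation; Euler-Poisswell equation; caustics; Maslov index; semiclassical limit.\\
\textbf{MSC:} 81Q20; 35Q40; 35Q35.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a 2-spinor $\psi(t,x)\in\mathbb C^2$, $x\in\R^3$, moving in the electromagnetic potentials that it generates. With the scaled Planck constant $\eps$, the speed of light set to one and $D=-i\eps\nabla$, the equations are
\begin{align}
 i\eps\partial_t\psi&=H\psi,\qquad H=\tfrac12(D-A)^2+V-\tfrac\eps2\sigma\cdot B,\qquad B=\curl A,\label{pauli}\\
 -\Delta V&=\rho:=|\psi|^2,\\
 -\Delta A&=\Pi J,\qquad J:=\Re\langle\psi,(D-A)\psi\rangle+\tfrac\eps2\curl\langle\psi,\sigma\psi\rangle.\label{poissonA}
\end{align}
Here $\sigma$ is the vector of Pauli matrices, the inner product of $\mathbb C^2$ is antilinear in its first entry, and $V,A\in\dot H^1$. For $\Pi=\mathrm{Id}$ this is the \textbf{Pauli-Poisswell equation} \cite{MaMa}. If $\Pi$ is the Leray projection it is the \textbf{Pauli-Darwin equation} \cite{GMM}. We also allow $\Pi=0$, which gives the Schr\"odinger-Poisson equation.

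Results on the limit $\eps\to0$ for self-consistent models of this kind fall into two groups.

a) \emph{Mixed states} can be followed for all times by Wigner measures, as in \cite{LP,MM} for the Schr\"odinger-Poisson equation and in \cite{Mo} for the Pauli-Poisson equation. The hypotheses exclude pure states, for which a global result is available in one dimension \cite{ZZM}.

b) \emph{WKB states} $ae^{iS/\eps}$ converge to a solution of a pressureless Euler system while that solution is smooth. See \cite{AC,GP,Zh} for the electrostatic case, \cite{BEH} for mixtures of WKB states, and \cite{BP,Sa} for the coupling to Maxwell's equations. For \eqref{pauli}-\eqref{poissonA} this is the theorem of Mauser, M\"oller and Yang \cite{MMY}, which is our starting point. They also give a blow up alternative for the limit system, and their analysis ends at the blow up time.

At that time rays meet and a caustic appears. Linear waves cross a caustic with a phase shift \cite{MF}. Following the heuristics of Hunter and Keller \cite{HK}, nonlinear crossings of focal points were justified by Carles \cite{Ca00} and, for Hartree equations, in \cite{CL,CMS}. In these works the nonlinearity is multiplied by a power of $\eps$, and it does not bend the rays at leading order. For stronger, but still vanishing, coupling, Masaki \cite{Ma} describes the solution up to a final layer before the focus. For coupling of order one, as in \eqref{pauli}, we know of no published result that follows a pure state through a caustic in three dimensions, even when $A=0$.

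In this paper we do so when the caustic is a \emph{focal surface}: all rays reach a given surface at the same time. The density then blows up like $1/|t|$, and at $t=0$ the charge and the current form a sheet. The difficulty is that the fields generated by this sheet are singular exactly where the wave is concentrated, and that they enter \eqref{pauli} with the factor $1/\eps$. Moreover $A$ depends on the velocity, so that the rays are defined implicitly, and the spin current costs a derivative. The precise statements are Theorems \ref{thm1} and \ref{thm2}.

\section{Statement of the main result}

\subsection{WKB ansatz and formal limit}

We write $V=G*\rho$ and $A=\cG*J$, where $G=1/(4\pi|x|)$ and $\cG$ is the kernel of $\Pi(-\Delta)^{-1}$. Both kernels are homogeneous of degree $-1$ and smooth away from $0$. As in \cite{Gr,MMY}, the function $\psi=ae^{iS/\eps}$, with $a\in\mathbb C^2$ and $S\in\R$, is a solution if
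\begin{equation}\label{wkb}
\begin{gathered}
 \partial_tS+\tfrac12|u|^2+V=0,\qquad
 \partial_ta+u\cdot\nabla a+\tfrac12a\Div u=\tfrac i2(\sigma\cdot B)a+\tfrac{i\eps}2\Delta a,\\
 u=\nabla S-A,\qquad J=|a|^2u+\eps q[a],\qquad
 q[a]:=\Im\langle a,\nabla a\rangle+\tfrac12\curl\langle a,\sigma a\rangle .
\end{gathered}
\end{equation}
For $\eps=0$ this is the \textbf{Euler-Poisswell/Darwin equation}. The phase is needed only near the support of $a$.

We pass to Lagrangian variables. Let $X(t,\alpha)$ be the flow of $u$, and put
\begin{equation}\label{dict}
 \cJ=|\det\partial_\alpha X|,\qquad s=S\circ X,\qquad b=\cJ^{1/2}\,a\circ X,
\end{equation}
as well as $P=\nabla S\circ X$ and $W=u\circ X$. For a kernel $K$ let
\[
 \cI_Kf(\alpha)=\cI_K[X]f(\alpha):=\int K\big(X(\alpha)-X(\beta)\big)f(\beta)\,d\beta .
\]
Then \eqref{wkb} becomes $\dot X=W$ together with
\begin{align}
 W+\cI_\cG j&=P,\qquad j:=|b|^2W+\eps\cJ\,q[a]\circ X,\label{L0}\\
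 \dot P_l&=W\cdot\cI_{\partial_l\cG}\,j-\cI_{\partial_lG}|b|^2,\label{L1}\\
 \dot b&=\tfrac i2(\sigma\cdot\cI_{\curl\cG}\,j)\,b+\tfrac{i\eps}2\cJ^{1/2}(\Delta a)\circ X,\label{L2}\\
 \dot s&=P\cdot W-\tfrac12|W|^2-\cI_G|b|^2.\label{L3}
\end{align}

We prescribe singular data for the system with $\eps=0$. Let $Q\subset\R^2$ be a closed rectangle. Let $\Gamma$ be a smooth embedding of a neighbourhood of $Q$ into $\R^3$, with unit normal $n$ and tangential gradient $\nabla_\Gamma$. The labels are $\alpha=(r,y)\in\Omega_R:=[-R,R]\times Q$. We fix $\Omega=\Omega_{R_0}$, a compact set $\Omega_0$ in its interior, a smooth real function $\phi(y)$ and a smooth spinor $g$ supported in $\Omega_0$. The data are
\begin{equation}\label{focal}
 X(0)=\Gamma(y),\qquad P(0)=P_0:=\nabla_\Gamma\phi(y)+rn(y),\qquad s(0)=\phi(y),\qquad b(0)=g .
\end{equation}

\begin{definition}
Let $I\ni0$ be a compact interval and $R\ge R_0$. A \emph{regular collapse} on $I\times\Omega_R$ is a continuous map $(X,P,b,W,s)\colon I\to C^\infty(\Omega_R)$ which satisfies \eqref{focal}, solves the Lagrangian system with $\eps=0$ for $t\neq0$, and obeys, for some $c>0$,
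\begin{equation}\label{chord}
 |X(t,r,y)-X(t,r',y')|\ge c\,\big(|t||r-r'|+|y-y'|\big).
\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}[Collapse and continuation]\label{thm1}
For all $\Gamma,\phi,g$ as above and all $R\ge R_0$ there are $T>0$ and a regular collapse on $[-T,T]\times\Omega_R$. Two regular collapses with the same data agree on their common domain. For $t\ne0$ the pair $(a,S)$ defined by \eqref{dict} is a smooth solution of the Euler-Poisswell/Darwin equation. If $g\neq0$, then $\|\rho(t)\|_{L^\infty}\sim1/|t|$, and $\rho(t)$ converges weakly to a measure carried by $\Gamma(Q)$ as $t\to0$.
\end{theorem}

\begin{theorem}[Semiclassical limit beyond blow up]\label{thm2}
Consider a regular collapse on $[-T,0]\times\Omega$. There is $R\ge R_0$ with the following property. Let $T_+>0$ be such that the collapse is regular on $[0,T_+]\times\Omega_R$ (such $T_+$ exist by Theorem \ref{thm1}), and let $k\ge2$. Then there are $\eta,\eps_0>0$ and $k_0\in\mathbb N$ such that the following holds for $\eps<\eps_0$.

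Let $a_\ini$ be smooth and supported in $X(-T,\Omega_0)$, let $S_\ini$ be smooth and real on $X(-T,\Omega)$, and assume
\begin{equation}\label{data}
 \|a_\ini-a(-T)\|_{C^{k_0}}+\|S_\ini-S(-T)\|_{C^{k_0}}\le\eps^{1-\eta}.
\end{equation}
Then \eqref{pauli}-\eqref{poissonA} has a unique solution $\psi\in C([-T,T_+];H^2)$ with $\psi(-T)=a_\ini e^{iS_\ini/\eps}$. Put $\mathsf m=1$ for $t<0$ and $\mathsf m=e^{-i\pi/2}$ for $t>0$. For $|t|\ge\eps^{3/4}$ we have:
\begin{enumerate}[label=(\roman*)]
\item There are smooth $X^\eps,s^\eps,b^\eps$, defined on $\Omega$ for $t<0$ and on $\Omega_R$ for $t>0$, such that the pair $(a^\eps,S^\eps)$ associated with them by \eqref{dict} satisfies
\begin{gather*}
 \|\psi(t)-\mathsf m\,a^\eps e^{iS^\eps/\eps}\|_{H^2}\le\eps^3,\\
 |t|^{-1}\|X^\eps-X\|_{C^k}+\|b^\eps-b\|_{C^k}+\|s^\eps-s\|_{C^k}+\|\nabla S^\eps\circ X^\eps-P\|_{C^k}\le\eps^{1/5}.
\end{gather*}
\item Let $h=\frac12|p-A|^2+V$, where $V,A$ are the potentials generated by $\psi$. Let $\alpha\in\Omega_0$, and let $(x(t),p(t))$ be a trajectory of $h$ with $x(-T)=X(-T,\alpha)$ and $p(-T)=\nabla S_\ini(x(-T))$. Let $\mathsf s(t)=S_\ini(x(-T))+\int_{-T}^t(p\cdot\dot x-h)$ be its action. Then
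\[
 \big|\cJ(t,\alpha)^{1/2}e^{-i\mathsf s(t)/\eps}\psi(t,x(t))-\mathsf m\,b(t,\alpha)\big|\le\eps^{1/5}.
\]
\item For fixed $t\neq0$ and $\eps\to0$, the densities $\rho$ and $J$ of $\psi$ converge in $L^2$ to $|a|^2$ and $|a|^2u$, and the Wigner matrix of $\psi$ converges weakly to $a\bar a^T\delta(p-\nabla S)$. The trace of this limit, $f(t)=(X,P)_\#(|g|^2d\alpha)$, is a distributional solution of the Vlasov-Poisswell/Darwin equation (in canonical variables) on the whole interval $(-T,T_+)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Before the collapse, the action in (ii) is the phase of the WKB system \eqref{wkb}. Thus (ii) continues the strong convergence of the amplitude proved in \cite{MMY}, and it fixes the factor $\mathsf m$, which in (i) could be absorbed into $S^\eps$. We use the larger box $\Omega_R$ because the sheet can scatter a small part of the wave to normal momenta outside the support of $g$. The exponent $1/5$ is not optimized.
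\end{remark}

\begin{remark}
The functions $\Gamma,\phi,g$ are arbitrary and may be large. The sign of $V$ is never used, so the gravitational Schr\"odinger-Poisson equation is included. Condition \eqref{data} allows perturbations of the phase that are large compared with $\eps$. Nevertheless, simultaneous focusing is a condition of infinite codimension on the limiting data. We do not treat generic caustics, after which several streams coexist.
\end{remark}

\begin{remark}
Several tools are taken from earlier work. The complex amplitude is due to Grenier \cite{Gr}, and we use a linearized form of his transformation in Section \ref{sec:energy}. Paying for a singular stability estimate with a very accurate approximate solution is the scheme of Gu\`es \cite{Gu}. The lens transform is standard at focal points \cite{CaBook}, and the Lagrangian treatment of singular integrals follows the particle trajectory method \cite{MB}. What is specific here is the use of the conservation laws for charge and momentum. They show that the fields change very little during the crossing, although the wave function changes completely.
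\end{remark}

\subsection{Organization of the article}

Section \ref{sec:ell} contains estimates for the potentials of a thin layer. Theorem \ref{thm1} is proved in Section \ref{sec:exist}. We construct approximate solutions away from the collapse in Section \ref{sec:outer} and across it in Section \ref{sec:layer}. Their stability is proved in Section \ref{sec:energy}, and Theorem \ref{thm2} in Section \ref{sec:limit}.

\section{Notations and useful identities}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R^3)$, and $\|\cdot\|_k$ for the $H^k$ norm on the label box. We put
\[
 \tau:=\eps^{3/4},\qquad L=L(t):=\log(e+1/|t|),\qquad \ell:=(t^2+\eps^2)^{1/2}.
\]
Along a sequence $\eps\to0$, the notation $F\lessapprox F'$ means $F\le C_\eta\eps^{-\eta}F'$ for every $\eta>0$. For a function of the labels, or of $y$, $F=\cO(\mu)$ means $\|F\|_{C^k}\lessapprox\mu$ for every $k$, uniformly in time. By $F_\lo$ we denote the Fourier projection of $F$ onto frequencies $|\xi|\le1/\eps$.

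For $|z|\le z_0$ with $z_0$ small we use the normal coordinates $x=\Gamma(y)+zn(y)$, in which $dx=\gamma(z,y)\,dz\,dy$. The lens transform in $z$ is
\[
 \mathcal TU(t,z)=\ell^{-1/2}e^{itz^2/(2\eps\ell^2)}U(t,Z),\qquad Z=z/\ell .
\]
With $\mathcal H=\frac12(-\partial_Z^2+Z^2)$ and $\mathsf p=\frac t\ell Z-i\frac\eps\ell\partial_Z$ it satisfies
\begin{equation}\label{lens}
 \big(i\eps\partial_t+\tfrac{\eps^2}2\partial_z^2\big)\mathcal T=\mathcal T\big(i\eps\partial_t-\eps^2\ell^{-2}\mathcal H\big),\qquad -i\eps\partial_z\mathcal T=\mathcal T\mathsf p .
\end{equation}
The group $e^{-i\vartheta\mathcal H}$ is bounded on the Schwartz space, and $e^{-i\pi\mathcal H}U(Z)=-iU(-Z)$. Finally, every spinor satisfies
\begin{equation}\label{divid}
 \Im\langle\psi,D_l\psi\rangle=-\tfrac\eps2\partial_l|\psi|^2,\qquad
 \Im\langle D_m\psi,D_l\psi\rangle=\tfrac\eps2\big(\partial_m\Re\langle\psi,D_l\psi\rangle-\partial_l\Re\langle\psi,D_m\psi\rangle\big).
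\end{equation}

\section{Elliptic estimates}\label{sec:ell}

Let $0\le\rho\in L^{3/2}$. By the Lax-Milgram theorem on $\Pi\dot H^1$, the equation
\begin{equation}\label{LM}
 -\Delta A+\Pi(\rho A)=\Pi F\quad\text{has a unique solution, and}\quad\|\nabla A\|\le\|F\|_{\dot H^{-1}} .
\end{equation}
This determines $A$ from $\psi$ in \eqref{poissonA}.

Fix $t\neq0$ in a bounded interval. We call $X=\Gamma+tY$ \emph{admissible} if \eqref{chord} holds and $\|Y\|_{C^2}\le1/c$. Put $\bar\partial=(t^{-1}\partial_r,\partial_y)$. For admissible $X$ the matrix $\bar\partial X$ and its inverse are bounded in $C^1$, so that $\cJ\sim|t|$. Below, $f$ and $b$ are smooth and compactly supported in the interior of the box, and constants may depend on $c$.

\begin{lemma}\label{kernel}
Let $X$ be smooth and admissible. Let $K$ be smooth away from $0$ and homogeneous of degree $-m$, with $m\in\{1,2\}$.
\begin{enumerate}[label=(\alph*)]
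\item We have $\|\cI_Kf\|_{L^p}\lesssim L^{m-1}\|f\|_{L^p}$ for $1\le p\le\infty$, and
\begin{align*}
 \|\cI_Kf\|_k&\lesssim\|f\|_k+\|f\|_{L^\infty}(1+L\|X-\Gamma\|_k)&&(m=1),\\
 \|\cI_Kf\|_k&\lesssim L\big(\|f\|_k+\|f\|_{C^1}(1+\|Y\|_k)\big)&&(m=2).
\end{align*}
\item The derivative of $\cI_K[X]f$ with respect to $X$ in the direction $\xi$,
\[
 \mathsf T\xi(\alpha)=\int\big(\xi(\alpha)-\xi(\beta)\big)\cdot\nabla K\big(X(\alpha)-X(\beta)\big)f(\beta)\,d\beta,
\]
satisfies $\|\mathsf T\xi\|_k\le CL|t|^{1-m}\|\xi\|_k$, where $C$ depends on $\|Y\|_{C^{k+2}}$ and $\|f\|_{C^{k+1}}$.
\item On bounded sets of $C^{k+1}\times C^k$, the map $(Y,f)\mapsto\cI_Kf\in C^k$ and its first two derivatives are $O(L)$.
\item For $m=1$, $\|\cI_K[X]f-\cI_K[\Gamma]f\|_{C^k}\le C(\|Y\|_{C^{k+1}})\,|t|L\|f\|_{C^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $Y$ and $\Gamma(y)$ beyond the box by bounded extension operators. For an increment $h=(h_r,h_y)$ put $d=|t||h_r|+|h_y|$ and $\zeta_h(\alpha)=(X(\alpha)-X(\alpha+h))/d$. Then
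\begin{equation}\label{shift}
 \cI_Kf(\alpha)=\int d^{-m}K(\zeta_h(\alpha))f(\alpha+h)\,dh .
\end{equation}
Where the integrand does not vanish, $h$ is bounded and $|\zeta_h|\ge c$. So $K$ can be treated as a smooth function. Since $\Gamma$ does not depend on $r$,
\[
 \|\zeta_h\|_{W^{j,p}}\lesssim1+\|Y\|_{W^{j+1,p}},\qquad\|\zeta_h\|_j\lesssim1+d^{-1}\|X-\Gamma\|_j .
\]
Moreover $\int d^{-1}dh\lesssim1$ and $\int d^{-2}dh\le\int(d|h_y|)^{-1}dh\lesssim L$. Differentiating \eqref{shift} at fixed $h$ gives the $L^p$ bound and (c). With Moser's product inequality it also gives (a) and (b) for $m=1$.

\emph{Proof of (b) for $m=2$.} Put $f_\#=(f/\cJ)\circ X^{-1}$, extended by zero. The kernel $\nabla K$ is a Calder\'on-Zygmund kernel. With principal values,
\[
 \mathsf T\xi=\xi\cdot(\nabla K*f_\#)\circ X-\big(\nabla K*(f\xi)_\#\big)\circ X .
\]
We have $|f_\#|\lesssim|t|^{-1}$ and $|\nabla f_\#|\lesssim t^{-2}$. Splitting the integral at distance $|t|$ gives $|\nabla K*f_\#|\lesssim L/|t|$. The second term has $L^2$ norm $\lesssim|t|^{-1}\|\xi\|_0$, because $\cJ\sim|t|$. This is the case $k=0$. Now apply $k$ derivatives at fixed $h$. If all of them fall on $\xi$, we obtain $\mathsf T\partial^k\xi$. Every other term has a kernel bounded by $d^{-3}$ and contains an increment of $\partial^j\xi$ with $j<k$. The $L^2$ norm of this increment is $\lesssim|h|\|\xi\|_k\lesssim d|t|^{-1}\|\xi\|_k$, and (b) follows.

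\emph{Proof of (a) for $m=2$.} Apply $k\geq1$ derivatives to \eqref{shift}. The term in which all of them fall on one factor $\zeta_h$ is $\mathsf T\partial^k\Gamma+t\mathsf T\partial^kY$. Its first part is $O(L\|f\|_{L^\infty})$, and its second part is covered by (b) with $k=0$. By the Gagliardo-Nirenberg inequality, the other integrands have $L^2$ norm at most $C(\|\zeta_h\|_{C^1})d^{-2}(\|f\|_k+\|f\|_{C^1}\|\zeta_h\|_{k-1})$.

\emph{Proof of (d).} Let $\mathsf u$ and $\mathsf u'$ collect the increments of $X$ and of $\Gamma$, respectively, and of their derivatives up to order $k$. A derivative of $K(X(\alpha)-X(\alpha+h))$ has the form $F(\mathsf u)$, with $F$ homogeneous of degree $-1$. Both $\mathsf u$ and $\mathsf u'$ lie in a closed cone on which $F$ is smooth away from $0$. Hence
\[
 |F(\mathsf u)-F(\mathsf u')|\lesssim\frac{|\mathsf u-\mathsf u'|}{|\mathsf u||\mathsf u'|}\lesssim\frac{|t|}{d|h_y|},
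\]
and we integrate in $h$.
\end{proof}

The operator $\cI_G$ is the composition of $\dot H^1\ni F\mapsto F\circ X$ with its adjoint. So (a) and $\cJ\sim|t|$ give
\begin{equation}\label{trace}
 \|F\circ X\|_0\lesssim\|\nabla F\|,\qquad\|F\circ X\|_0\lesssim|t|^{-1/2}\|F\| .
\end{equation}

\begin{lemma}\label{mass}
Let $X$ be smooth and admissible, or let $X=\Gamma$. Then $M[X,b]:=1+\cI_\cG|b|^2$ is invertible on every $H^k$. With constants depending on $\|b\|_{L^\infty}$,
\[
 \|M^{-1}F\|_0\lesssim\|F\|_0,\qquad
 \|M^{-1}F\|_k\lesssim\|F\|_k+\|F\|_{L^\infty}\big(1+\|b\|_k+L\|X-\Gamma\|_k\big).
\]
\end{lemma}

\begin{proof}
Since $\Pi(-\Delta)^{-1}\ge0$, we have $\cI_\cG\ge0$. So $M^{-1}=1-\cI_\cG|b|(1+|b|\cI_\cG|b|)^{-1}|b|$ is bounded on $L^2$. The kernel of $\cI_\cG$ is $O(|h_y|^{-1})$, so this operator maps $L^2$ to $L^4$ and $L^4$ to $L^\infty$. Therefore $W=M^{-1}F$ satisfies $\|W\|_{L^\infty}\lesssim\|F\|_{L^\infty}$. Cutting out small $|h_y|$ in \eqref{shift} shows that $\cI_\cG|b|^2$ is compact on $H^k$. Hence $M$ is invertible there. By \eqref{shift} and the inequalities of Gagliardo-Nirenberg and Young,
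\[
 \|[\partial^k,M]W\|_0\le\delta\|W\|_k+C_\delta\|W\|_{L^\infty}\big(1+\|b\|_k+L\|X-\Gamma\|_k\big)
\]
for every $\delta>0$. The $L^2$ bound, applied to $\partial^kW$, finishes the proof.
\end{proof}

\section{Existence and uniqueness of collapsing solutions}\label{sec:exist}

Let $W_0=M[\Gamma,g]^{-1}P_0$. Then $W_0=P_0-A_0$, where $A_0=\cI_\cG[\Gamma](|g|^2W_0)$. The functions $A_0$ and $V_0:=\cI_G[\Gamma]|g|^2$ depend only on $y$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We treat $0\le t\le T$; negative times are handled in the same way. Consider the convex set of triples $(W,P,b)\in C([0,T];C^\infty)$ that stay within $\delta$ of $(W_0,P_0,g)$ in $C^2$, with $\supp b\subset\supp g$. Put $X=\Gamma+\int_0^tW$. The increments of $X$ differ from those of $\Gamma(y)+trn(y)$ by $O(\delta+T)\,d$. So $X$ is admissible if $\delta$ and $T$ are small. Define $(P^+,b^+)$ by integrating the right-hand sides of \eqref{L1}-\eqref{L2}, with $\eps=0$, from the data $(P_0,g)$. Put $W^+=M[X,b^+]^{-1}P^+$.

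Let $N_k(t)=1+\sup_{[0,t]}\|(W,P,b)\|_k$. We have $\|Y\|_k\le N_k$ and $L\|X-\Gamma\|_k\le\int_0^tLN_k$. Lemmas \ref{kernel}(a) and \ref{mass} give
\[
 N_k^+(t)\le C_k+C_k\int_0^tLN_k .
\]
Thus the bounds $N_k\le C_k\exp(C_k\int_0^tL)$ are preserved, for all $k$. By Lemmas \ref{kernel}(a),(d) and \ref{mass} we also have $\|(W^+-W_0,P^+-P_0,b^+-g)\|_0\lesssim tL$. Interpolation with the $H^4$ bound shows that the $C^2$ distance stays below $\delta$ if $T$ is small.

For the difference of two triples, Lemma \ref{kernel}(a),(b) with $k=0$ gives
\begin{align*}
 \|(\delta P^+,\delta b^+)(t)\|_0&\lesssim\int_0^tL\,\big(\|\delta X\|_0/t'+\|(\delta W,\delta b)\|_0\big)\,dt',\\
 \|\delta W^+\|_0&\lesssim\|(\delta P^+,\delta b^+)\|_0+L\|\delta X\|_0 .
\end{align*}
Since $\|\delta X\|_0\le t\sup\|\delta W\|_0$, the map contracts in $L^\infty_tL^2$ by the factor $CTL(T)$. The iterates of $(W_0,P_0,g)$ converge in every $H^k$ to a solution, and $s$ is then given by \eqref{L3}. The same difference estimate gives uniqueness near $t=0$, and near any other time at which two solutions agree.

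The equations imply $\frac d{dt}(\partial_\alpha s-P\cdot\partial_\alpha X)=0$; see \eqref{lagr} below. By \eqref{focal} it follows that $P=\nabla S\circ X$, so that \eqref{wkb} holds with $\eps=0$. Finally $|b|=|g|$ by \eqref{L2}, and $\rho\circ X=|g|^2/\cJ$ with $\cJ\sim|t|$.
\end{proof}

By Lemmas \ref{kernel}(c),(d) and \ref{mass}, every regular collapse satisfies, in each $C^k$,
\begin{equation}\label{taylor}
\begin{gathered}
 (W,P,b)=(W_0,P_0,g)+O(|t|L),\qquad X=\Gamma+tW_0+O(t^2L),\\
 s=\phi+t\big(P_0\cdot W_0-\tfrac12|W_0|^2-V_0\big)+O(t^2L).
\end{gathered}
\end{equation}

\section{Approximate solutions away from the collapse}\label{sec:outer}

From now on the collapse carries a superscript $0$. We consider a sequence $\eps\to0$ and data such that
\begin{equation}\label{dataO}
 a_\ini-a^0(-T)=\cO(\eps),\qquad S_\ini-S^0(-T)=\cO(\eps).
\end{equation}
It suffices to prove Theorem \ref{thm2} for all small terms of such a sequence, with $R$ independent of the sequence. Indeed, otherwise there would be counterexamples with $\eta=\eps_0=1/j$ and $k_0=j$ for every $j$, and they would form a sequence satisfying \eqref{dataO}.

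For $\bu=(X,P,b,W)$ with $\dot X=W$, let $\cE_0(\bu)$ be the defect in \eqref{L0} and let $\cE_1(\bu)$ be the defect in \eqref{L1}-\eqref{L2}, in each case the left side minus the right side. Let $\cE'$ be the linearization of $\cE=(\cE_0,\cE_1)$ at $\bu^0$ for $\eps=0$. We use the norms
\[
 |\delta\bu|_k=|t|^{-1}\|\delta X\|_k+\|(\delta P,\delta b,\delta W)\|_k,\qquad|F|_k=\|F_0\|_k+|t|\|F_1\|_k .
\]

\begin{lemma}\label{linear}
Let $k\ge2$. The system $\cE'\delta\bu=F$, $\delta\dot X=\delta W$ is uniquely solvable for given initial values of $(\delta X,\delta P,\delta b)$, and the following estimates hold.
\begin{enumerate}[label=(\alph*)]
\item On $[-T,0)$, let the initial values have norm $M_0$ and let $|F|_k\le M_1|t|^{-\mu}$ with $\mu>1$. Then $|\delta\bu|_k\lesssim M_0|t|^{-1}+M_1|t|^{-\mu}$.
\item On $[\tau,T_+]$, if $\delta X(\tau)=0$, then $\sup|\delta\bu|_k\lesssim\|(\delta P,\delta b)(\tau)\|_k+L(\tau)\sup|F|_k$.
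\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{kernel} and \ref{mass} we can eliminate $\delta W$, and we obtain a linear ODE in $H^k$. With $\xi=\|\delta X\|_k$ and $\pi=\|(\delta P,\delta b)\|_k$,
\[
 \dot\xi\le\|\delta W\|_k\lesssim\pi+L\xi+\|F_0\|_k,\qquad
 \dot\pi\lesssim L\big(\xi/|t|+\pi+\|F_0\|_k\big)+\|F_1\|_k .
\]
In case (a) the weight $|t|^{1/2}$ decreases. So $e=\xi+|t|^{1/2}\pi$ satisfies $\dot e\lesssim L|t|^{-1/2}e+M_1|t|^{-\mu-1/2}$. Gronwall's inequality gives $\pi\lesssim M_0|t|^{-1/2}+M_1|t|^{-\mu}$. The inequality for $\dot\xi$ then gives $\xi\lesssim M_0+M_1|t|^{1-\mu}$.

In case (b) let $e(t)=\sup_{\tau\le t'\le t}(\xi/t'+\pi)$. Then $\xi/t\lesssim\sup_{[\tau,t]}\pi+\int_\tau^tLe+\sup|F|_k$ and $\pi\lesssim\pi(\tau)+\int_\tau^tLe+L(\tau)\sup|F|_k$. We conclude by Gronwall's inequality.
\end{proof}

We apply this in two situations. On $[-T,-\tau]$ we put $\kappa=\eps/|t|$. The data at $-T$ are $X=X^0$ and the values of $s,P,b$ determined by $(a_\ini,S_\ini)$. On $[\tau,T_+]$ we put $\kappa=\eps^{1/4}$. The data at $\tau$, which will be constructed in Section \ref{sec:layer}, satisfy on $\Omega_R$
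\begin{equation}\label{outdata}
 X=X^0,\qquad P=\nabla S\circ X,\qquad s-s^0=\cO(\eps),\qquad(P-P^0,b-b^0)=\cO(\eps^{1/4}),
\end{equation}
with $b$ supported in a fixed compact subset of the interior.

\begin{lemma}\label{outer}
In both situations, for every $N$ there are $(\bu,s)$ with these data such that $|\bu-\bu^0|_k\lessapprox\kappa$ for all $k$. Moreover $s-s^0=\cO(\eps)$ in the first situation and $s-s^0=\cO(\eps^{1/4})$ in the second. Let $\psi_a=\mathsf m\,ae^{iS/\eps}$, let $V_a,A_a,H_a$ be the exact potentials and the Hamiltonian generated by $\psi_a$, and let $u=W\circ X^{-1}$. Then, for small $\eps$,
\begin{equation}\label{outres}
 \|(i\eps\partial_t-H_a)\psi_a\|_{H^2}+\|\nabla S-A_a-u\|_{C^1}+\big\|\partial_tS+\tfrac12|\nabla S-A_a|^2+V_a\big\|_{C^1}\le\eps^N,
\end{equation}
and $\nabla S\circ X=P+\cO(\eps^N)$.
\end{lemma}

\begin{proof}
In label variables, $\nabla_x$ is $t^{-1}$ times a differential operator whose coefficients are smooth functions of $t$, $\alpha$ and $\partial Y$. So the terms containing $\eps$ in $j$ and in \eqref{L2} are $\eps/t$ and $\eps/t^2$ times smooth expressions in $Y$, $b$ and their derivatives. By Lemma \ref{kernel}(c), $|\cE(\bu^0)|_k\lessapprox\kappa$ for all $k$. If $|\bu-\bu^0|_k\lessapprox\kappa$ and $|\delta\bu|_k\lessapprox\kappa^l$ for all $k$, with $l\ge1$, then Lemma \ref{kernel}(c) also gives
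\[
 |\cE(\bu+\delta\bu)-\cE(\bu)-\cE'\delta\bu|_k\lessapprox\kappa^{l+1}.
\]
Starting from $\bu^0$, we repeatedly add the solution of $\cE'\delta\bu=-\cE(\bu)$. The first correction carries the error in the data, and the later ones have zero data. By Lemma \ref{linear}, with $\mu$ slightly larger than $l$ in case (a), the $l$-th correction is $\lessapprox\kappa^l$. The support of $b$ remains in a fixed compact set. After $l$ steps $|\cE(\bu)|_k\lessapprox\eps^{l/4}$. We define $s$ by \eqref{L3}. Then $\dot s-\dot s^0=\cO(\kappa)$, which gives the bounds on $s$.

Let $\cE_P$ be the defect in \eqref{L1}. Differentiating \eqref{L3} in $\alpha$ gives
\begin{equation}\label{lagr}
 \tfrac d{dt}(\partial_\alpha s-P\cdot\partial_\alpha X)=-W\cdot\partial_\alpha\cE_0-\partial_\alpha X\cdot\cE_P .
\end{equation}
So $\nabla S\circ X-P=\cO(\eps^{l/4-2})$. Hence \eqref{wkb} holds with the vector potential $\tilde A=\cG*j_\#$, up to errors $O(\eps^{l/4-C})$ in any fixed Sobolev norm, with $C$ independent of $l$. The difference $A_a-\tilde A$ solves \eqref{LM} with a source of this size. By \eqref{LM} and elliptic regularity it obeys a bound of the same form. We take $l$ large.
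\end{proof}

\section{Behavior at blow up time}\label{sec:layer}

\begin{proposition}\label{layer}
For every $N$ there is $R=R(N)$ such that the function $\psi_a$, constructed in Lemma \ref{outer} on $[-T,-\tau]$, extends to $[-\tau,\tau]$ with the following properties. It is supported in $|z|<z_0$, it satisfies $\|(i\eps\partial_t-H_a)\psi_a\|_{H^2}\le\eps^N$, and for all multi-indices $\lambda$
\begin{equation}\label{laybd}
\begin{gathered}
 |D^\lambda\psi_a|\lessapprox\ell^{-1/2}\langle z/\ell\rangle^{-2},\\
 \|A_a\|_{L^\infty}+\|\nabla A_a\|_{L^3}+\|\nabla(V_a,A_a)\|_{L^\infty}+\eps\|\nabla^2A_a\|_{L^\infty}\lessapprox1 .
\end{gathered}
\end{equation}
Moreover $\psi_a(\tau)=-i\,ae^{iS/\eps}+O(\eps^\infty)$ in $H^2$, where $(a,S)$ corresponds to data of the form \eqref{outdata}.
\end{proposition}

\begin{proof}
For a function $F(y)$ let $\cK_KF(y)=\int K(\Gamma(y)-\Gamma(y'))F(y')\,dy'$. For a function $f(Z,y)$ let $\bar f=\int f\,dZ$.

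\emph{Step 1: Entering the layer.} Let $(X,s)$ denote the approximate solution when $t=-\tau$, and the collapse when $t=\tau$. Since $\tau^2\le\eps$, the expansions of $X$ and $s$ in \eqref{taylor} hold at both times with error $\cO(\eps)$. Put $\nu_0=n\cdot A_0$, and write $W_0=v_0+(r-\nu_0)n$ with $v_0(y)$ tangential. The maps $\Theta_\pm$ that send $\alpha$ to the coordinates $(Z,y)$ of $X(\pm\tau,\alpha)$ satisfy
\begin{equation}\label{Theta}
 \Theta_\pm(r,y)=\big(\pm(r-\nu_0(y)),\,y\big)+\cO(\eps^{1/4}).
\end{equation}
At $t=-\tau$, the surface densities of charge and normal momentum are therefore
\begin{align*}
 m_*&:=\int|\psi_a|^2\gamma\,dz=\int|g|^2dr+\cO(\eps^{1/4}),\\
 \tilde m_*&:=\int\eps\Im\langle\psi_a,\partial_z\psi_a\rangle\gamma\,dz=\int r|g|^2dr+\cO(\eps^{1/4}).
\end{align*}
By Lemma \ref{mass} with $X=\Gamma$ and a Neumann series, $1+\cK_\cG m_*$ has a uniformly bounded inverse on each $H^k(Q)$ for small $\eps$. Define the potentials of this sheet by
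\begin{equation}\label{frozen}
 V_*=\cK_Gm_*,\qquad A_*=\cK_\cG\big(m_*(\nabla_\Gamma\phi-A_*)+\tilde m_*n\big).
\end{equation}
They differ from $V_0,A_0$ by $\cO(\eps^{1/4})$. Put $\nu_*=n\cdot A_*$ and $v_*=\nabla_\Gamma\phi+\nu_*n-A_*$, which is tangential. With $E_*=\frac12|v_*|^2+V_*$ define
\[
 \Phi_*=\phi(y)+z\nu_*(y)-tE_*(y),\qquad\Phi=\Phi_*+\frac{tz^2}{2\ell^2}.
\]
At $t=\pm\tau$, both $s$ and $\Phi\circ X$ are equal to
\[
 \phi+t\Big(\nabla_\Gamma\phi\cdot v_0+\nu_0(r-\nu_0)+\tfrac12(r-\nu_0)^2-\tfrac12|v_0|^2-V_0\Big)+\cO(\eps).
\]
Hence
\begin{equation}\label{match}
 s-\Phi\circ X=\cO(\eps)\qquad\text{at }t=\pm\tau .
\end{equation}
We look for $\psi_a$ in the form
\[
 \psi_a=\gamma^{-1/2}e^{i\Phi_*/\eps}\,\mathcal TU=(\ell\gamma)^{-1/2}e^{i\Phi/\eps}U(t,Z,y).
\]
With $\theta:=(s-\Phi\circ X)/\eps=\cO(1)$, taken at $t=-\tau$, the initial value $U_*$ of $U$ is given by
\begin{equation}\label{Ustar}
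 U_*\circ\Theta_-=|\det\partial\Theta_-|^{-1/2}e^{i\theta}b(-\tau)=e^{i\theta}g+\cO(\eps^{1/4}).
\end{equation}

\emph{Step 2: The equation in the layer.} For $U$ and for sources, the symbol $\cO$ now refers to all Schwartz seminorms in $(Z,y)$. For potentials it refers to the suprema of all derivatives, divided by $\langle Z\rangle$. The support of $U$ in $y$ will stay in a fixed compact subset of the interior of $Q$. Since $\ell\le2\tau$, the region $|z|\ge z_0/4$ contributes $\cO(\eps^\infty)$. We cut off $\psi_a$, the coefficients and the potentials in that region without writing the cutoffs.

Let $K=G$ or $\cG$. The potential of a source $f\,dZ\,dy$ can be written as
\begin{equation}\label{thin}
 K*(f\,dZ\,dy)=\cK_K\bar f+\ell\,\cK_K'f,\qquad\text{where }\cK_K'f=\cO(\mu)\text{ if }f=\cO(\mu).
\end{equation}
This follows from the proof of Lemma \ref{kernel}(d), applied to $X=\Gamma+\ell Zn$. There one now has $|\mathsf u-\mathsf u'|\lesssim\ell(\langle Z\rangle+\langle Z'\rangle)$, and the weight in the integration variable $Z'$ is absorbed by $f$. Accordingly we write
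\begin{equation}\label{split}
 V=V_*+V_1(t,y)+\ell V_2(t,Z,y),\qquad A=A_*+A_1(t,y)+\ell A_2(t,Z,y).
\end{equation}
On $U$, the operator $D-A$ acts as $v_*-A_1+n\mathsf p+\ell(\cD_1-A_2)$. Here $\cD_1$ is a first order operator in $y$ whose coefficients grow at most linearly in $Z$, uniformly in $t$ and $\eps$. By \eqref{lens} and the choice of $E_*$, equation \eqref{pauli} becomes
\begin{equation}\label{Ueq}
 i\eps\partial_tU=\eps^2\ell^{-2}\mathcal HU+\mathsf hU+\ell\cR,\qquad
 \mathsf h=V_1-A_1\cdot(v_*+n\mathsf p)+\tfrac12|A_1|^2 .
\end{equation}
The sources are $\rho\,dx=|U|^2dZ\,dy$ and $J\,dx=f\,dZ\,dy$, where
\begin{equation}\label{feq}
 f=\Re\langle U,(v_*-A_1+n\mathsf p)U\rangle+\frac\eps{2\ell}\,n\times\partial_Z\langle U,\sigma U\rangle+\ell\cR' .
\end{equation}
The remainders $\cR$ and $\cR'$ are linear and sesquilinear in $U$, respectively. They are polynomials in $U,A_1,A_2,V_2$ and their derivatives, with uniformly smooth coefficients of polynomial growth in $Z$. The Stern-Gerlach term is part of $\ell\cR$, because $\eps\le\ell$.

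Let $\mu=(\mu_0,\mu_1)$ be the change of $(\overline{|U|^2},\overline{\langle U,\mathsf pU\rangle})$ since $t=-\tau$, when these two functions equal $m_*$ and $\tilde m_*-\nu_*m_*$. For each $y$ they are the mass and the momentum of $\mathcal TU$ in $z$. The free evolution in $z$ conserves them. So does $\mathsf h$, which is symmetric and commutes with $\mathsf p$. Hence only $\ell\cR$ changes them. The spin term in \eqref{feq} has zero integral in $Z$. Let $\cU(t,t')=\exp(-i\mathcal H\int_{t'}^t\eps\ell^{-2})$. Using \eqref{frozen} and \eqref{thin}, we arrive at the system
\begin{align}
 U(t)&=\cU(t,-\tau)U_*+\frac1{i\eps}\int_{-\tau}^t\cU(t,t')(\mathsf hU+\ell\cR)\,dt',\label{it1}\\
 V_2&=\cK_G'|U|^2,\qquad A_2=\cK_\cG'f,\label{it2}\\
 \mu(t)&=\frac2\eps\int_{-\tau}^t\ell\,\Im\Big(\overline{\langle U,\cR\rangle},\ \overline{\langle\mathsf pU,\cR\rangle}\Big)\,dt',\label{it3}\\
 V_1&=\cK_G\mu_0,\qquad A_1=(1+\cK_\cG m_*)^{-1}\cK_\cG\big(\mu_0(v_*-A_1)+\mu_1n+\ell\overline{\cR'}\big).\label{it4}
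\end{align}

\emph{Step 3: Iteration.} We start from $U=\cU(t,-\tau)U_*$, with the other unknowns equal to zero. We update the unknowns in the order \eqref{it1}-\eqref{it4}, always inserting the latest values on the right. Since $\tau^2/\eps=\eps^{1/2}$ and $\tau/\eps=\eps^{-1/4}$, every iterate satisfies
\begin{equation}\label{sizes}
 U=\cU(t,-\tau)U_*+\cO(\eps^{1/4}),\qquad(V_2,A_2)=\cO(1),\qquad(\mu,V_1,A_1)=\cO(\eps^{1/2}).
\end{equation}
Suppose that one round changes $(U,V_2,A_2)$ by $\cO(\varrho)$ and $(\mu,V_1,A_1)$ by $\cO(\eps^{1/2}\varrho)$. In the next round \eqref{it1} changes $U$ by $\cO(\eps^{1/4}\varrho)$. The same bound follows for \eqref{it2}, since $A_2$ enters $f$ with the factor $\ell$. Then \eqref{it3} and \eqref{it4} change by $\cO(\eps^{3/4}\varrho)$. So each round gains the factor $\eps^{1/4}$. The loss of derivatives is harmless, because we stop after finitely many rounds.

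After $l$ rounds, \eqref{Ueq} and \eqref{it2}-\eqref{it4} hold up to $\cO(\eps^{l/4-C})$. By the conservation laws above, $\mu$ then agrees with the true change of mass and momentum up to an error of the same form. So \eqref{split} are the potentials of the sources $|U|^2$ and $f$ to this accuracy. As in Lemma \ref{outer}, \eqref{LM} allows us to replace them by $V_a,A_a$. For $l=l(N)$ large we obtain the bound on the residual.

The first bound in \eqref{laybd} follows from \eqref{sizes}. The sources satisfy $\rho+|J|+\eps|\nabla J|\lessapprox\ell^{-1}\langle Z\rangle^{-4}$. Integrating this against $|x|^{-1}$ and $|x|^{-2}$ costs at most a factor $\log(1/\ell)$, which gives the second bound.

\emph{Step 4: The normal momenta stay bounded.} Call a function of $(z,y)$ \emph{band limited} if, for some $R'$, its Fourier transform in $z$ is $O(\eps^\infty)$ and rapidly decreasing for frequencies $|\zeta|\ge R'/\eps$, together with all its $y$-derivatives. By non-stationary phase, with the large parameter $\tau/\eps$, the function $\mathcal TU_*$ is band limited. The property is preserved by products, conjugation, differentiation, integration in time, the free flow in $z$, and multiplication by the coefficients in \eqref{Ueq}-\eqref{feq}.

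It is also preserved by passing from a source to its potential. Indeed, up to negligible terms a band limited source is a superposition of functions $e^{i\zeta z(x)}F(\zeta,x)$ with $|\zeta|\le R'/\eps$, where $F$ has compact support in $x$ and all its $x$-derivatives are $\lessapprox1$. Since $|\nabla z|=1$, non-stationary phase shows that its Fourier transform in $x$ is negligible for $|\xi|\ge(R'+1)/\eps$. Convolution with $G$ or $\cG$ preserves this. The restriction of such a function to the straight line $z\mapsto\Gamma(y)+zn(y)$ has frequencies at most $(R'+1)/\eps$.

Consequently $\mathcal TU$ is band limited after $l$ rounds, with a bound $R'$ that depends only on $l$, $R_0$ and $\nu_0$. By \eqref{lens} this means that $\chi(\mathsf p)U=\cO(\eps^\infty)$, where $\chi$ is smooth, vanishes on $[-R',R']$ and equals $1$ outside $[-R'-1,R'+1]$. At $t=\tau$ we have $\mathsf p=\frac\tau\ell Z-i\frac\eps\ell\partial_Z$ with $\eps/\ell\le\eps^{1/4}$. Non-stationary phase now gives $\chi(\mathsf p)U=U+\cO(\eps^\infty)$ for $|Z|\ge R'+2$. So $U(\tau)$ is negligible there. We cut it off to $|Z|\le R'+3$ and choose $R\ge\max(R_0,R'+5+\sup|\nu_0|)$.

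\emph{Step 5: Leaving the layer.} We have $\int_{-\tau}^\tau\eps\ell^{-2}dt=\pi+O(\eps^{1/4})$. By \eqref{sizes}, $U(\tau,Z,y)=-iU_*(-Z,y)+\cO(\eps^{1/4})$. Multiply $\theta$ by a cutoff which is supported in the interior of $\Omega$ and equals $1$ near $\Omega_0$, and call the result $\theta$ again. Then \eqref{Theta} and \eqref{Ustar} give
\[
 U(\tau)\circ\Theta_+=-ie^{i\theta}g+\cO(\eps^{1/4})\qquad\text{on }\Omega_R .
\]
At $t=\tau$ we define $X=X^0$ and
\begin{equation}\label{restart}
 s=\Phi\circ X+\eps\theta,\qquad b=ie^{-i\theta}|\det\partial\Theta_+|^{1/2}\,U\circ\Theta_+,\qquad P=\nabla S\circ X .
\end{equation}
Then $\psi_a(\tau)=-iae^{iS/\eps}+O(\eps^\infty)$ and $b-b^0=\cO(\eps^{1/4})$. By \eqref{match} we have $s-s^0=\cO(\eps)$, and hence $P-P^0=\cO(\eps/\tau)$. This is \eqref{outdata}.
\end{proof}

Lemma \ref{outer} now continues $\psi_a$ to $[\tau,T_+]$. On the whole interval, $\mathsf r:=(i\eps\partial_t-H_a)\psi_a$ satisfies $\|\mathsf r\|_{H^2}\le\eps^N$, and $\|\psi_a\|_{H^4}\le\eps^{-5}$. The function $\psi_a$ takes the prescribed value at $-T$, and its only jump is of size $O(\eps^\infty)$, at $t=\tau$.

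\section{Energy estimate}\label{sec:energy}

Put $\cD=D-A_a$ and $\rho_a=|\psi_a|^2$. For a perturbation $w$ of $\psi_a$, the linearized potentials are defined by
\begin{equation}\label{linfields}
\begin{gathered}
 -\Delta V'=2\Re\langle w,\psi_a\rangle,\qquad-\Delta A'+\Pi(\rho_aA')=\Pi\,\mathsf j[w],\\
 \mathsf j[w]:=2\Re\langle w,\cD\psi_a\rangle+\eps\nabla\Im\langle\psi_a,w\rangle+\eps\curl\Re\langle\psi_a,\sigma w\rangle .
\end{gathered}
\end{equation}
The linearized equation with source $F$ is
\begin{equation}\label{lineq}
 (i\eps\partial_t-H_a)w=H'\psi_a+F,\qquad H'=V'-A'\cdot\cD+\tfrac{i\eps}2\Div A'-\tfrac\eps2\sigma\cdot\curl A' .
\end{equation}

\begin{proposition}\label{stab}
There is a constant $C_0$, depending on the collapse on $\Omega$ but not on $N\ge3$, $R$ or $T_+$, with the following property. Let $[t_0,t_1]$ be one of the intervals $[-T,-\tau]$, $[-\tau,\tau]$, $[\tau,T_+]$, and let $w\in C([t_0,t_1];H^2)$ solve \eqref{lineq}. Then, for small $\eps$,
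\[
 \sup\|w\|\le\eps^{-C_0}\big(\|w(t_0)\|+\sup\|F\|\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Before the collapse.} By Lemma \ref{outer}, $\psi_a$ is supported in $X(\Omega)$ and
\[
 |\psi_a|\lesssim|t|^{-1/2},\qquad\cD\psi_a=u\psi_a+\eps\mathsf d,\qquad|\mathsf d|\lesssim|t|^{-3/2}.
\]
The functions $Y$ and $W$ are bounded in $C^3$. For small $\eps$, all these bounds depend only on the collapse. Define a real function $\varphi$ on $X(\Omega)$, and then $\tilde w$, by
\[
 \partial_t\varphi+u\cdot\nabla\varphi=-V'+u\cdot A'_\lo,\qquad\varphi(t_0)=0,\qquad w=\tfrac i\eps\varphi\psi_a+\tilde w .
\]
A direct computation gives $\Re\langle w,\psi_a\rangle=\Re\langle\tilde w,\psi_a\rangle$ and $\mathsf j[w]=\mathsf j[\tilde w]+\rho_a\nabla\varphi$, as well as
\begin{equation}\label{wtilde}
\begin{split}
 (i\eps\partial_t-H_a)\tilde w={}&-u\cdot(A'-A'_\lo)\psi_a+\eps(\nabla\varphi-A')\cdot\mathsf d-\tfrac{i\eps}2\Div(\nabla\varphi-A')\psi_a\\
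 &-\tfrac\eps2(\sigma\cdot\curl A')\psi_a+F-\tfrac i\eps\varphi\mathsf r .
\end{split}
\end{equation}
Put $\tilde\varphi=\varphi\circ X$ and
\[
 \Xi_\Omega=\|\tilde\varphi\|_0+\|\bar\partial\tilde\varphi\|_0+|t|\|\bar\partial^2\tilde\varphi\|_0,\qquad E=\|\tilde w\|+\Xi_\Omega .
\]
Since $|\bar\partial^2X|\lesssim|t|^{-1}$, the quantity $\Xi_\Omega$ controls $\|\nabla\varphi\circ X\|_0+|t|\|\nabla^2\varphi\circ X\|_0$.

By \eqref{trace}, multiplication by $\psi_a$ or by $\cD\psi_a$ is bounded from $\dot H^1$ to $L^2$, and hence from $L^2$ to $\dot H^{-1}$. So \eqref{LM} and \eqref{linfields} give
\[
 \|\nabla(V',A')\|\lesssim E,\qquad\|\nabla^2(V',A'_\lo)\|\lesssim|t|^{-1/2}E .
\]
In the second bound the frequency cutoff absorbs the operators $\eps\nabla$ in $\mathsf j[\tilde w]$. Moreover $\|A'-A'_\lo\|\le\eps\|\nabla A'\|$. As $H_a$ is symmetric, \eqref{wtilde} and \eqref{trace} yield
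\[
 \tfrac d{dt}\|\tilde w\|\lesssim|t|^{-1}E+\eps^{-1}\|F\| .
\]
Next, $\partial_t\tilde\varphi=-V'\circ X+W\cdot A'_\lo\circ X$. For $j\le2$ we have $|\bar\partial^jW|\lesssim|t|^{-j}$ and, by \eqref{trace}, $\|\nabla^j(V',A'_\lo)\circ X\|_0\lesssim|t|^{-j/2}E$. The powers of $t$ in the definition of $\Xi_\Omega$ contribute at most $\Xi_\Omega/|t|$ to its derivative. So $\frac d{dt}\Xi_\Omega\lesssim E/|t|$, and altogether
\begin{equation}\label{Egron}
 \dot E\le C|t|^{-1}E+C\eps^{-1}\|F\| .
\end{equation}
Gronwall's inequality loses only a power of $\tau$. Finally $E(t_0)=\|w(t_0)\|$ and $\|w\|\lesssim E/\eps$.

\emph{Step 2: After the collapse.} We argue in the same way on $\Omega_R$, but we must keep the exponent independent of $R$. On $\Omega_R\setminus\Omega$ we have $b=\cO(\eps^{1/4})$. So the bounds for $\psi_a$ and $\mathsf d$ on the image of this set carry an additional factor $C_R\eps^{1/5}$. We use
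\[
 E=\|\tilde w\|+\Xi_\Omega+\eps^{1/10}\Xi_{\Omega_R}.
\]
In the estimates for $V'$, $A'$ and $\tilde w$, the region $X(\Omega_R\setminus\Omega)$ then changes the constants only by $C_R\eps^{1/10}$. Also $\frac d{dt}\Xi_{\Omega_R}\le(\Xi_{\Omega_R}+C_RE)/t$. Fix $T_0>0$ such that the collapse is regular on $[0,T_0]\times\Omega$. For small $\eps$ and $t\le T_0$, inequality \eqref{Egron} holds with $C$ independent of $N$, $R$ and $T_+$. The times $t\ge T_0$ contribute a factor independent of $\eps$.

\emph{Step 3: Across the collapse.} Here we treat the charge and momentum of the perturbation as additional unknowns. By \eqref{laybd} and the trace theorem on the surfaces $z=\mathrm{const}$,
\begin{equation}\label{laytrace}
 \|\chi D^\lambda\psi_a\|\lessapprox\min\big(\|\nabla\chi\|,\ \ell^{-1/2}\|\chi\|\big)
\end{equation}
for every function $\chi$ vanishing at infinity. Multiplication by $A_a$ has norm $\lessapprox1$ on $\dot H^{\pm1}$. Put
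\[
 m_\lambda=2\Re\langle w,D^\lambda\psi_a\rangle\quad(|\lambda|\le1),\qquad\cM=\sum_{|\lambda|\le1}\|(m_\lambda)_\lo\|_{\dot H^{-1}}\lessapprox\|w\| .
\]
The high frequencies of $m_\lambda$, and the last two terms of $\mathsf j[w]$, have $\dot H^{-1}$ norm $\lessapprox\eps\ell^{-1/2}\|w\|$. Hence $\|\nabla(V',A')\|\lessapprox\cM+\eps\ell^{-1/2}\|w\|$, and \eqref{lineq} gives
\begin{equation}\label{wlayer}
 \tfrac d{dt}\|w\|\lessapprox\eps^{-1}\cM+\ell^{-1/2}\|w\|+\eps^{-1}\|F\| .
\end{equation}
Let $\chi=\chi_\lo$ be real with $\|\nabla\chi\|\le1$. Then
\[
 \frac d{dt}\int\chi m_\lambda=-\frac2\eps\Im\Big\{\big(w,[H_a,\chi D^\lambda]\psi_a\big)+\big(H'\psi_a+F,\chi D^\lambda\psi_a\big)-\big(w,\chi D^\lambda\mathsf r\big)\Big\}.
\]
We have $[H_a,\chi]=-i\eps\nabla\chi\cdot\cD-\frac{\eps^2}2\Delta\chi$, with $\eps\|\Delta\chi\|\le1$. The commutator $[H_a,D_l]$ is $i\eps$ times the operator obtained by differentiating the coefficients of $H_a$. By \eqref{laybd} and \eqref{laytrace}, $\|[H_a,\chi D^\lambda]\psi_a\|\lessapprox\eps\ell^{-1/2}$.

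In the second inner product, the two terms of $H'$ with an explicit factor $\eps$ give $\lessapprox\eps\ell^{-1/2}\|\nabla A'\|$. The rest of $H'\psi_a$ is a sum of terms $\chi'D^{\lambda'}\psi_a$, where $|\lambda'|\le1$, $\chi'$ is real and $\|\nabla\chi'\|\lessapprox\|\nabla(V',A')\|$. By \eqref{divid}, an integration by parts and \eqref{laytrace},
\[
 \Big|\int\chi\chi'\Im\langle D^{\lambda'}\psi_a,D^\lambda\psi_a\rangle\Big|
 \lesssim\eps\int|\nabla(\chi\chi')|\,|\psi_a|\big(|\psi_a|+|D\psi_a|\big)\lessapprox\eps\ell^{-1/2}\|\nabla\chi'\| .
\]
Therefore
\begin{equation}\label{Mlayer}
 \dot\cM\lessapprox\ell^{-1/2}(\|w\|+\cM)+\eps^{-1}\|F\| .
\end{equation}
By \eqref{wlayer} and \eqref{Mlayer}, the quantity $E=\|w\|+\eps^{-5/16}\cM$ satisfies
\[
 \dot E\lessapprox\big(\eps^{-11/16}+\eps^{-5/16}\ell^{-1/2}\big)E+\eps^{-2}\|F\| .
\]
The coefficient of $E$ has integral $O(\eps^{1/16})$ over $[-\tau,\tau]$. This completes the proof.
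\end{proof}

\section{Semiclassical limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: Existence and part (i).} For fixed $\eps$ and data in $H^\varsigma$ with $\varsigma>3/2$, the system \eqref{pauli}-\eqref{poissonA} has a unique local solution in $C_tH^\varsigma$ \cite[Theorem 1]{GMM}. A solution that stays bounded in $H^2$ can be continued. Indeed, at the end of its interval it has a limit in $H^\varsigma$ for $\varsigma<2$, this limit lies in $H^2$, and we solve from it in both directions of time.

Let $w=\psi-\psi_a$, and consider times for which $\|w\|_{H^2}\le1$. In this step the exponents $C$ do not depend on $N$. By \eqref{LM} and elliptic regularity,
\begin{equation}\label{fielddiff}
 \|\nabla(V-V_a,A-A_a)\|_{H^2}\le\eps^{-C}\|w\|_{H^2},
\end{equation}
and the same norm of $(V-V_a-V',A-A_a-A')$ is at most $\eps^{-C}\|w\|_{H^2}^2$. So $w$ solves \eqref{lineq} with $\|F\|\le\eps^N+\eps^{-C}\|w\|_{H^2}^2$. Put $\omega(t)=\sup_{[-T,t]}\|w\|_{H^2}$. Proposition \ref{stab}, whose proof applies equally to initial subintervals, gives
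\begin{equation}\label{low}
 \|w(t)\|\le\eps^{-C}\big(\eps^N+\omega(t)^2\big).
\end{equation}

Next we apply two derivatives to $(i\eps\partial_t-H)w=(H-H_a)\psi_a-\mathsf r$ and use the symmetry of $H$. Only two kinds of terms that are linear in $w$ involve $\nabla^2w$. One is the commutator term $\nabla A_a\nabla^2w$. The other is $\psi_a\nabla^3(A-A_a)$, and for it we have
\[
 \|\nabla^3(A-A_a)\|\lesssim\eps\|\psi_a\|_{L^\infty}\|\nabla^2w\|+\eps^{-C}\big(\|w\|_{H^1}+\|w\|_{H^2}^2\big).
\]
After interpolating $H^1$ between $L^2$ and $H^2$ we obtain
\[
 \tfrac d{dt}\|w\|_{H^2}\lesssim\big(1+\|\nabla A_a\|_{L^\infty}+\eps\|\psi_a\|_{L^\infty}^2\big)\|w\|_{H^2}+\eps^{-C}\big(\|w\|+\|w\|_{H^2}^2+\eps^N\big).
\]
The computation is justified by mollification. The first bracket has a bounded time integral. In the layer this follows from \eqref{laybd}. Outside the layer we have $\|\psi_a\|_{L^\infty}^2\lesssim1/|t|$ and $\|\nabla A_a\|_{L^\infty}\lesssim\sup_x\int|x-X(\beta)|^{-2}d\beta\lesssim L$.

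Together with \eqref{low} this gives $\omega\le\eps^{-C_1}(\eps^N+\omega^2)$, where $C_1$ does not depend on $N$. Recall that $w(-T)=0$ and that the jump of $w$ at $\tau$ is $O(\eps^\infty)$. If $N>2C_1+1$, a continuity argument gives $\omega\le2\eps^{N-C_1}$, and so $\psi$ exists on $[-T,T_+]$. We now fix $N$, and with it $R$, so large that $\omega$ and the right side of \eqref{fielddiff} are at most $\eps^4$. Part (i) follows from Lemma \ref{outer}. We again write $X^\eps,S^\eps,b^\eps$ for the functions constructed there.

\emph{Step 2: Part (ii).} For $|t|\ge\tau$ write $x=X^\eps(t,\beta(t))$ and $p=\nabla S^\eps(t,x)+\varpi$, and put $\hat\varpi=(\partial X^\eps)^T\varpi$. The change of variables $(x,p)\mapsto(\beta,\hat\varpi)$ is canonical. By \eqref{outres} and Step 1, the new Hamiltonian is $\frac12|\varpi|^2$ plus an affine function of $\varpi$ whose coefficients are $O(\eps^3)$ in $C^1$. Hence, while $|\varpi|\le1$,
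\begin{equation}\label{ray}
 |\varpi|\lesssim\frac{|\hat\varpi_r|}{|t|}+|\hat\varpi_y|,\qquad
 |\dot\beta|\lesssim\frac{|\varpi|+\eps^3}{|t|},\qquad
 \Big|\frac{d\hat\varpi}{dt}\Big|+\Big|\frac d{dt}\big(\mathsf s-S^\eps(t,x)\big)\Big|\lesssim|\varpi|^2+\eps^3 .
\end{equation}
At $t=-T$ we have $\beta=\alpha$, $\hat\varpi=0$ and $\mathsf s=S^\eps$. So $\beta-\alpha$, $\varpi$ and $\mathsf s-S^\eps$ are $O(\eps^2)$ on $[-T,-\tau]$. This proves (ii) for $t<0$.

In the layer we use $\cO$ for pointwise bounds. At $t=\pm\tau$, the difference $S^\eps-\Phi$ is $\eps$ times a function of $(Z,y)$ with derivatives $\lessapprox1$. So at these times, at points whose label is $\alpha+\cO(\eps^{1/4})$,
\begin{equation}\label{gradS}
 \nabla S^\eps=\nabla_\Gamma\phi+\big(r+\cO(\eps^{1/4})\big)n+\cO(\tau).
\end{equation}
By \eqref{laybd}, $\dot p=\cO(1)$ for $|t|\le\tau$. Hence $p=\nabla\Phi_*+\zeta n+\cO(\tau)$, with a constant $\zeta=r-\nu_0+\cO(\eps^{1/4})$. By \eqref{split} and \eqref{sizes}, $(V,A)=(V_*,A_*)+\cO(\eps^{1/2})$ along the trajectory. Therefore
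\[
 \dot z=\zeta+\cO(\eps^{1/2}),\qquad\tfrac d{dt}\big(\mathsf s-\Phi_*(t,x)\big)=\tfrac12\zeta^2+\cO(\eps^{1/2}).
\]
By \eqref{Theta} it follows that $z(\pm\tau)=\pm\tau\zeta+z_c+\cO(\eps^{5/4})$, with a constant $z_c=\cO(\eps)$. So both $\mathsf s-\Phi_*$ and $tz^2/(2\ell^2)$ increase by $\tau\zeta^2+\cO(\eps^{5/4})$ across the layer. Thus $\mathsf s-\Phi=\eps\theta(\alpha)+\cO(\eps^{5/4})$ holds at $t=\tau$, as it does at $t=-\tau$. By \eqref{Theta}, \eqref{restart} and \eqref{gradS} we obtain at $t=\tau$
\[
 \beta=\alpha+\cO(\eps^{1/4}),\qquad\mathsf s-S^\eps=\cO(\eps^{5/4}),\qquad\hat\varpi_r=\cO(\eps),\qquad\hat\varpi_y=\cO(\tau).
\]
These bounds give $|\varpi|\lessapprox\eps/t+\tau$, and hence $\int_\tau^{T_+}|\varpi|^2dt\lessapprox\eps^{5/4}$ and $\int_\tau^{T_+}|\varpi|\,dt/t\lessapprox\eps^{1/4}$. By \eqref{ray} and a continuity argument they persist on $[\tau,T_+]$. Evaluating the approximation in (i) at $x(t)$ proves (ii) for $t>0$.

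\emph{Step 3: Part (iii).} Fix $t\ne0$. By (i) and Lemma \ref{outer}, $a^\eps\to a$ in $C^1$, and $\nabla S^\eps$ and the velocity converge uniformly near the support. With \eqref{outres} and \eqref{fielddiff} this gives the convergence of $\rho$ and $J$. It also gives $\psi\bar\psi^T\to a\bar a^T$ in $L^1$ and $(D-\nabla S)\psi\to0$ in $L^2$, for any smooth compactly supported extension of $S$. These two facts identify the limit of the Wigner matrix.

Finally, the curves $t\mapsto(X,P)(t,\alpha)$ are continuous. For $t\ne0$ they solve Hamilton's equations in the potentials generated by $f$, and their speed is $O(L)$, which is integrable. Differentiating a test function along these curves and integrating against $|g|^2d\alpha$ gives
\[
 \partial_tf+\Div_x\big((p-A)f\big)-\Div_p\Big(\nabla_x\big(\tfrac12|p-A|^2+V\big)f\Big)=0
\]
in the sense of distributions, also across $t=0$.
\end{proof}

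\end{document}
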